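# Asymptotic independence of the Volterra Cox–Ingersoll–Ross process by adding Riccati solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Alaya, Friesen and Kremer proved that the Volterra CIR process at widely separated times is asymptotically independent, locally uniformly in the drift parameters. Their proof is an asymptotic analysis of a nonlinear Volterra equation. We replace that analysis by an exact identity, obtained by expanding the square of a sum. This gives a short proof of the full theorem, with an explicit error bound. Mixing of all orders and a uniform law of large numbers follow.

## 1. The theorem and what is new

Let $K\in L^2_{\rm loc}(\mathbb R_+)$ be completely monotone and not identically zero. As in [BFK], assume that for some $\gamma\in(0,1]$, $\eta\in(0,1)$ and $c<\infty$,

$$\int_0^hK(r)^2\,dr+\int_0^\infty\big(K(r+h)-K(r)\big)^2dr\le c\,h^{2\gamma}\qquad(0<h\le1),\tag{K1}$$

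$$\int_0^Tt^{-2\eta}K(t)^2\,dt+\int_0^T\!\!\int_0^T\frac{|K(t)-K(s)|^2}{|t-s|^{1+2\eta}}\,ds\,dt<\infty\qquad(T>0).\tag{K2}$$

Fix $x_0,\sigma\ge0$. For $\theta=(b,\beta)\in\mathbb R_+\times(-\infty,0)$, the Volterra CIR process is the continuous nonnegative weak solution of

$$X_t=x_0+\int_0^tK(t-s)(b+\beta X_s)\,ds+\sigma\int_0^tK(t-s)\sqrt{X_s}\,dB_s.\tag{1}$$

Abi Jaber, Larsson and Pulido proved that it exists, that its law $\mathbb P_\theta$ is unique, and that its moments are locally bounded in time [ALP, Theorem 6.1 and Lemma 3.1].

Friesen and Jin proved that, for each fixed $\theta$, the shifted process $(X_{t+h})_{t\ge0}$ converges in law as $h\to\infty$ to a continuous stationary process [FJ, Section 5]. Call its law $\mathbb P^{\rm stat}_\theta$ and its one-time marginal $\pi_\theta$.

The main theorem of [BFK] is the following.

**Theorem 1** ([BFK, Theorem 2.3]). *Let $\Theta\subset\mathbb R_+\times(-\infty,0)$ be compact, let $n\ge1$, and let $f:\mathbb R_+^n\to\mathbb R$ be bounded and continuous. Then*

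$$\sup_{\theta\in\Theta}\Big|\mathbb E_\theta f(X_{t_1},\dots,X_{t_n})-\int f\,d\pi_\theta^{\otimes n}\Big|\longrightarrow0$$

*as $\min(t_1,\,t_2-t_1,\dots,\,t_n-t_{n-1})\to\infty$. The same holds with $\mathbb E^{\rm stat}_\theta$ in place of $\mathbb E_\theta$.*

**The known proof.** To my knowledge, the proof in [BFK] is the only one in the literature. The later limit theorems of [BBCF] assume Lipschitz coefficients and do not cover (1).

The proof in [BFK] solves a Riccati–Volterra equation whose input has $n$ atoms. It cuts the solution into $n$ pieces and shows that each piece approaches a one-atom solution. This requires tail estimates for the pieces, a perturbed equation and estimates of its remainder, an $L^2$ stability bound from a Volterra–Gronwall inequality, and a double limit. The stationary process requires a further estimate. No rate is stated.

**What is new.** We add the one-atom *solutions* and read off the input that their sum solves. It consists of the $n$ atoms and a small nonnegative density. This gives the exact factorization (8) below, so no stability analysis is needed.

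Throughout, put

$$\lambda=\min_\Theta|\beta|>0,\qquad M=x_0+\frac{\max_\Theta b}{\lambda}.$$

The factorization yields, for $\theta\in\Theta$, $0<t_1<\dots<t_n$ and $u_1,\dots,u_n\ge0$,

$$0\le\mathbb E_\theta e^{-\sum_ku_kX_{t_k}}-\prod_k\mathbb E_\theta e^{-u_kX_{t_k}}\le\frac{\sigma^2M}{\lambda^2}\sum_{j<k}\frac{u_ju_k}{t_k-t_j}.\tag{2}$$

This bound does not depend on the kernel, and it also holds under $\mathbb P^{\rm stat}_\theta$.

Section 2 states the two standard facts we use, both of which are also starting points of [BFK]. Section 3 is the entire proof of Theorem 1. Section 4 contains consequences. No result of [BFK] is used.

## 2. Two standard facts

Write $(K*\mu)(t)=\int_{[0,t]}K(t-s)\,\mu(ds)$, and identify a function $g$ with the measure $g(s)\,ds$. Relations between locally integrable functions are meant almost everywhere.

**(A) The affine formula** ([FJ, Section 3], extending [ALP, Theorem 6.1]). Let $R(v)=\beta v-\frac{\sigma^2}{2}v^2$. For every locally finite measure $\mu\ge0$ on $\mathbb R_+$, the equation

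$$V=K*\mu+K*R(V)\tag{3}$$

has a unique nonnegative solution $V=V_\mu\in L^2_{\rm loc}(\mathbb R_+)$. For every $T>0$,

$$-\log\mathbb E_\theta\exp\Big(-\int_{[0,T]}X_{T-s}\,\mu(ds)\Big)=x_0\Big(\mu([0,T])+\int_0^TR(V_\mu)\,ds\Big)+b\int_0^TV_\mu\,ds.\tag{4}$$

**(B) The linear resolvent** ([GLS, Theorems 2.3.1, 2.3.5 and 5.3.1]). The equation $\rho=K-\lambda K*\rho$ has a unique solution $\rho\in L^1_{\rm loc}(\mathbb R_+)$. It is completely monotone, hence nonnegative and nonincreasing. For $\mu$ as above and $y,g\in L^1_{\rm loc}(\mathbb R_+)$,

$$y=K*\mu+K*(g-\lambda y)\quad\Longrightarrow\quad y=\rho*\mu+\rho*g.\tag{5}$$

The function $\rho$ is the same for all $\theta\in\Theta$. We set $\rho=0$ on $(-\infty,0]$.

## 3. Proof of Theorem 1

### Step 1. Elementary bounds

These bounds are standard, and we include their proofs. Since $\rho\ge0$ and $K$ is positive and nonincreasing,

$$K(t)\ge\lambda(K*\rho)(t)\ge\lambda K(t)\int_0^t\rho(s)\,ds.$$

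As $\rho$ is nonincreasing on $(0,\infty)$, it follows that

$$\int_0^\infty\rho(s)\,ds\le\frac1\lambda,\qquad\rho(t)\le\frac1{\lambda t}.\tag{6}$$

Next, for $\theta\in\Theta$,

$$0\le V_\mu\le\rho*\mu,\qquad\mathbb E_\theta X_t\le M.\tag{7}$$

For the first bound, apply (5) to $y=V_\mu$ with $g=R(V_\mu)+\lambda V_\mu\le0$.

For the second, take expectations in (1). The mean $m(t)=\mathbb E_\theta X_t$ satisfies $m-x_0=K*(b+\beta m)$, and in particular it is continuous. Apply (5) to $y=m-x_0$ with $\mu=0$ and $g=b+(\beta+\lambda)m-\lambda x_0\le b$. By (6), $m\le x_0+b/\lambda$.

### Step 2. An exact factorization

Fix $0<t_1<\dots<t_n=T$ and $u_1,\dots,u_n\ge0$. Put

$$\mu_k=u_k\delta_{T-t_k},\qquad v_k=V_{\mu_k},\qquad v=\sum_kv_k,\qquad q=\sigma^2\sum_{j<k}v_jv_k.$$

The function $q$ is nonnegative and locally integrable. Expanding $v^2$ gives

$$q+R(v)=\sum_kR(v_k).$$

Adding the equations (3) for $v_1,\dots,v_n$ therefore shows that

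$$v=V_\mu\qquad\text{for}\qquad\mu=\sum_k\mu_k+q(s)\,ds.$$

The same expansion shows that the right side of (4) for $\mu$ is the sum of the right sides for $\mu_1,\dots,\mu_n$. Hence

$$\boxed{\ \mathbb E_\theta\,e^{-\sum_ku_kX_{t_k}-Q}=\prod_k\mathbb E_\theta\,e^{-u_kX_{t_k}},\qquad Q=\int_0^Tq(s)X_{T-s}\,ds\ge0.\ }\tag{8}$$

The correction $Q$ has small mean. By (7), $\mathbb E_\theta Q\le M\int_0^Tq\,ds$ and $v_k(s)\le u_k\rho(s-T+t_k)$. For $j<k$, the substitution $r=s-T+t_j$ gives

$$\int_0^Tv_jv_k\,ds\le u_ju_k\int_0^\infty\rho(r)\rho(r+t_k-t_j)\,dr\le\frac{u_ju_k}{\lambda}\,\rho(t_k-t_j).$$

Since $0\le e^{-S}-e^{-S-Q}\le Q$ for $S\ge0$, identity (8) yields

$$0\le\mathbb E_\theta e^{-\sum_ku_kX_{t_k}}-\prod_k\mathbb E_\theta e^{-u_kX_{t_k}}\le\frac{\sigma^2M}{\lambda}\sum_{j<k}u_ju_k\,\rho(t_k-t_j).\tag{9}$$

With (6), this proves (2). Replacing every $t_k$ by $t_k+h$ and letting $h\to\infty$ proves (9) and (2) under $\mathbb P^{\rm stat}_\theta$.

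### Step 3. The marginals

Write $\widehat\pi_\theta(u)=\int e^{-ux}\,\pi_\theta(dx)$, and let $V=V_{u\delta_0}$. By (6) and (7), $0\le V\le u\rho\le u/\lambda$ on $[1,\infty)$. On that interval,

$$|x_0R(V)+bV|\le Cu(1+u)\rho,\qquad C=\max_\Theta(b+x_0|\beta|)+\frac{x_0\sigma^2}{2\lambda}.$$

Subtract (4) at time $t$ from (4) at time $t'$, both with $\mu=u\delta_0$, and let $t'\to\infty$. Since $e^{-x}$ is 1-Lipschitz on $\mathbb R_+$,

$$\big|\mathbb E_\theta e^{-uX_t}-\widehat\pi_\theta(u)\big|\le Cu(1+u)\int_t^\infty\rho(s)\,ds\qquad(t\ge1,\ \theta\in\Theta).\tag{10}$$

The right side tends to $0$ as $t\to\infty$, by (6). Under $\mathbb P_\theta^{\rm stat}$ the left side is zero.

### Step 4. General test functions

By (2) and (10), both assertions of the theorem hold for $f(x)=e^{-\sum_ku_kx_k}$. By Stone–Weierstrass, these functions with all $u_k>0$ span a uniformly dense subspace of $C_0(\mathbb R_+^n)$, the continuous functions vanishing at infinity. So both assertions hold for $f\in C_0(\mathbb R_+^n)$.

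For bounded continuous $f$ and $\varepsilon>0$, the function $f_\varepsilon(x)=f(x)e^{-\varepsilon\sum_kx_k}$ lies in $C_0(\mathbb R_+^n)$, and

$$|f(x)-f_\varepsilon(x)|\le\varepsilon\|f\|_\infty\sum_kx_k.$$

Every $X_t$ has mean at most $M$ by (7), and so does $\pi_\theta$ by Fatou's lemma. Replacing $f$ by $f_\varepsilon$ thus changes each integral in the theorem by at most $\varepsilon nM\|f\|_\infty$, uniformly in $\theta$ and the times. Let $\varepsilon\to0$. ∎

## 4. Consequences

In [BFK], Theorem 1 is used to obtain ergodicity and a law of large numbers. The method above gives both in stronger forms.

### Mixing

Let $\tau_t$ be the time shift on $C(\mathbb R_+;\mathbb R_+)$. The following strengthens the ergodicity stated in [BFK, Corollary 2.5].

**Corollary 2.** *The law $\mathbb P^{\rm stat}_\theta$ is mixing of all orders. That is, for bounded measurable path functionals $F_1,\dots,F_n$,*

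$$\mathbb E^{\rm stat}_\theta\prod_kF_k\circ\tau_{t_k}\longrightarrow\prod_k\mathbb E^{\rm stat}_\theta F_k\qquad\text{as }\min_k(t_{k+1}-t_k)\to\infty.$$

*Proof.* First let $F_k=\exp(-\sum_iu_{ki}X_{s_i})$, with finitely many $s_i\in[0,\ell]$ and $u_{ki}\ge0$. The factorization in Step 2 holds for arbitrary measures $\mu_k\ge0$. Repeat that step with $T=t_n+\ell$ and $\mu_k=\sum_iu_{ki}\delta_{T-t_k-s_i}$. When all gaps exceed $\ell$, it bounds the difference of the two sides by

$$\frac{\sigma^2M}{\lambda}\sum_{j<k}\Big(\sum_iu_{ji}\Big)\Big(\sum_iu_{ki}\Big)\rho(t_k-t_j-\ell),$$

which tends to $0$.

These exponential functionals are bounded, are closed under products, include $1$, and generate the Borel $\sigma$-field. By the monotone class theorem, their span is dense in $L^n(\mathbb P_\theta^{\rm stat})$. Both sides of the assertion are multilinear in $F_1,\dots,F_n$. By Hölder's inequality and stationarity, both are bounded in absolute value by $\prod_k\|F_k\|_{L^n}$. The convergence therefore extends to all $F_k\in L^n$. ∎

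### The law of large numbers

**Corollary 3.** *Let $\Theta$ be as in Theorem 1 and let $1\le p<\infty$. Let $f:\mathbb R_+\to\mathbb R$ be Borel and $\pi_\theta$-a.e. continuous for every $\theta\in\Theta$. Assume that*

$$\lim_{N\to\infty}\ \sup_{\theta\in\Theta,\ t\ge0}\mathbb E_\theta\big[|f(X_t)|^p\mathbf 1_{\{|f(X_t)|>N\}}\big]=0.\tag{11}$$

*Then*

$$\lim_{T\to\infty}\ \sup_{\theta\in\Theta}\Big\|\frac1T\int_0^Tf(X_t)\,dt-\pi_\theta(f)\Big\|_{L^p(\mathbb P_\theta)}=0,$$

*and the same holds under $\mathbb P_\theta^{\rm stat}$. Condition (11) is automatic if $f$ has polynomial growth.*

*Proof.* **Continuity of $\theta\mapsto\pi_\theta$.** Take $\theta=(b,\beta)$ and $\theta'=(b',\beta')$ in $\Theta$ with $\beta'\le\beta$. Let $V$ solve (3) with parameter $\beta$ and input $u\delta_0$. Then $V$ also solves (3) with parameter $\beta'$ and input $u\delta_0+(\beta-\beta')V\,ds$, and the right side of (4) is unchanged. As in Step 2,

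$$0\le\mathbb E_{(b,\beta')}e^{-uX_T}-\mathbb E_{(b,\beta)}e^{-uX_T}\le(\beta-\beta')Mu/\lambda.$$

Changing $b$ to $b'$ changes (4), for the input $u\delta_0$, by at most $|b-b'|u/\lambda$. Letting $T\to\infty$ gives

$$|\widehat\pi_\theta(u)-\widehat\pi_{\theta'}(u)|\le\frac u\lambda\big(|b-b'|+M|\beta-\beta'|\big).$$

So $\theta\mapsto\pi_\theta$ is weakly continuous.

**Bounded $f$.** Under either of the two laws, put

$$c_\theta(s,t)=\mathbb E\big[(f(X_s)-\pi_\theta(f))(f(X_t)-\pi_\theta(f))\big].$$

Suppose that $\theta_i\to\theta$ in $\Theta$, $s_i\to\infty$ and $t_i-s_i\to\infty$. By Theorem 1 and the continuity just proved, the law of $(X_{s_i},X_{t_i})$ with parameter $\theta_i$ converges weakly to $\pi_\theta^{\otimes2}$. The continuous mapping theorem gives $\pi_{\theta_i}(f)\to\pi_\theta(f)$ and $c_{\theta_i}(s_i,t_i)\to0$.

By compactness, $\sup_\Theta|c_\theta(s,t)|\to0$ as $s,\,t-s\to\infty$. Averaging over $[0,T]^2$ proves the claim for $p=2$. Since $f$ is bounded, it follows for every $p$.

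**General $f$.** Let $f_N=\max(-N,\min(f,N))$. By (11),

$$\varepsilon_N:=\sup_{\theta,t}\|(f-f_N)(X_t)\|_{L^p(\mathbb P_\theta)}\longrightarrow0.$$

The continuous mapping theorem and Fatou's lemma give $\|f-f_N\|_{L^p(\pi_\theta)}\le\varepsilon_N$. Under either law, replacing $f$ by $f_N$ therefore changes the norm in the claim by at most $2\varepsilon_N$. This reduces the claim to the bounded case.

**Polynomial growth.** The variation-of-constants formula (5) also holds with a stochastic integral as forcing term [ALP, Lemma 2.5]. Applied to $X-x_0$ as in Step 1, it gives

$$0\le X_t\le M+\sigma\int_0^t\rho(t-s)\sqrt{X_s}\,dB_s.$$

Here $\rho\in L^2(\mathbb R_+)$, by $\rho\le K$ and (6). For $r\ge1$, the Burkholder–Davis–Gundy and Minkowski inequalities give

$$\|X_t\|_{L^{2r}}\le M+c_r\,\sigma\|\rho\|_{L^2}\sup_s\|X_s\|_{L^r}^{1/2}.$$

Starting from (7) and taking $r=1,2,4,\dots$ bounds every moment uniformly in $t\ge0$ and $\theta\in\Theta$. This implies (11). ∎

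Corollary 3 contains [BFK, Theorem 2.4(a)], and it gives uniformity in $\theta$ without assuming that $f$ is uniformly continuous. Parts (b) and (c) of that theorem treat Lebesgue-a.e. continuous $f$. They rely on the absolute continuity of $\pi_\theta$ on $(0,\infty)$ from [FJ, Section 6], together with an assumption at $0$. With these same inputs, $f$ is $\pi_\theta$-a.e. continuous and Corollary 3 applies. The uniform Besov estimates used in [BFK] are not needed.

## 5. Related ideas

The form of (9) was suggested by Newman's inequality [N] for associated random variables. That inequality bounds the gap between a joint characteristic function and the product of its marginals by a sum of covariances. Cheysson and Lang [CL] used association to prove mixing for the closely related Hawkes processes.

Identity (8) is a Riccati counterpart of Yor's product formula for stochastic exponentials. For continuous local martingales $Y,Z$, that formula reads $\mathcal E(Y)\mathcal E(Z)e^{-\langle Y,Z\rangle}=\mathcal E(Y+Z)$. None of these results is used in the proofs above.
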